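\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.4cm]{geometry}

\newcommand{\CM}{{\mathbb C}}
\newcommand{\RM}{{\mathbb R}}
\newcommand{\ZM}{{\mathbb Z}}
\newcommand{\Tt}{{\cal T}}
\newcommand{\Ee}{{\cal E}}
\newcommand{\Oo}{{\cal O}}
\newcommand{\EE}{{\bf E}}
\newcommand{\Ch}{{\rm Ch}}
\newcommand{\SCh}{{\rm SCh}}
\newcommand{\Tr}{{\rm Tr}}
\newcommand{\tr}{{\rm tr}}
\newcommand{\Var}{{\rm Var}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wh}{\widehat}
\newcommand{\qed}{\hfill$\Box$\medskip}

\title{Spin edge currents in a mobility gap \\ and optimal bounds on their quantization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For disordered two-dimensional tight-binding Hamiltonians with $\|[H,s^z]\|\leq\eps$, it is proved that spin edge currents persist when the spectral gap is replaced by a mobility gap. They differ by $\Oo(\eps)$ from the value given by the spin Chern numbers. In a spectral gap the difference is $\Oo(\eps^2)$ for smooth energy distributions and $\Oo(\eps|\log\eps|)$ uniformly over all sharp energy windows. Time-reversal invariant examples show that the three rates are optimal, including the logarithm.
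\end{abstract}

\section{Summary and discussion}

When the spin component $s^z$ is conserved, a quantum spin Hall system \cite{KM} is a direct sum of quantum Hall systems, and its spin edge current is quantized by the bulk-edge correspondence \cite{KRS,EG}. Rashba and Zeeman terms destroy this decomposition. Schulz-Baldes \cite{SB} proved that the current survives small terms of this kind. If the edge states in a spectral gap are occupied according to a smooth function $g$, and $\eps=\|[H,s^z]\|$, then the deviation from the quantized value is at most $C\eps\|g\|_{C^6}$. For an energy window of width $w$ this is informative only when $w\gg\eps^{1/7}$, and it does not cover sharp Fermi levels. The same work asks whether a mobility gap can replace the spectral gap. Here this question is answered and the true size of the deviation is determined.

\medskip

\noindent{\bf Theorem} {\it In a mobility gap with well-defined spin Chern numbers, the spin edge current is quantized up to an error of order $\eps$. In a spectral gap the error is of order $\eps^2$ for smooth $g$, and of order $\eps|\log\eps|$ uniformly over all sharp windows. None of these orders can be improved.}

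\medskip

The hypotheses and precise statements follow in Sections~\ref{sec-model} to~\ref{sec-edge}. In particular, for non-trivial spin Chern numbers, every window in a spectral gap that is wider than $C\eps|\log\eps|$ carries spin current in the direction dictated by the bulk. A window of width $c\,\eps|\log\eps|$ may carry it in the opposite direction.

The proof splits the current exactly into a boundary term and a bulk term. The boundary term is generated by the torque $[H,s^z]$. At energy resolution $\eta$ only about $|\log\eta|$ channels contribute to it, and this is the origin of the logarithm. The bulk term is compared with the spin Chern numbers by means of a position operator that commutes with $s^z$ and, on localized states, almost commutes with $H$.

Several ingredients come from earlier work. The definition of an edge current in a mobility gap by a time average, and the use of time-averaged positions, are due to Elgart, Graf and Schenker \cite{EGS}, who treat the charge current. Spin Chern numbers without spin conservation are due to Prodan \cite{Pro}. For the {\it bulk} spin conductivity of periodic gapped systems (see \cite{MPT}), a quadratic deviation was found in models by Monaco and Ul\v{c}akar \cite{MU}. Fresta and Marcelli \cite{FM} proved such a bound, and its sharpness, under rotation and time-reversal symmetry. Our $\eps^2$ bound is a counterpart for the disordered edge. Qiu and Zhang \cite{QZ} obtained an exact bulk-interface relation containing a torque term, for periodic bulks with a spectral gap, and our splitting is in the same spirit. To our knowledge, the mobility gap and sharp windows have not been treated before without spin conservation.

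As in \cite{SB}, the observable is the symmetrized product of spin and velocity. It also registers circulating currents \cite{Ras}, so no claim is made about delocalization of the edge states.

\section{Models and hypotheses}
\label{sec-model}

The Hilbert space is $\ell^2(\ZM^2)\otimes\CM^L$, where $\CM^L$ carries orbitals and a spin $s\in\{\frac12,\frac32,\ldots\}$. We write $S=s^z=\sum_l l\,\pi_l$ with spectral projections $\pi_l$. The Hamiltonian $H=(H_\omega)$ is a measurable family of self-adjoint operators, covariant under the (magnetic) translations with respect to an ergodic $\ZM^2$-action on a probability space. The index $\omega$ is suppressed and $\EE$ is the expectation. The $L\times L$ matrix elements of an operator are denoted by $A(n,m)$, and $\tr$ is the trace on $\CM^L$. We assume $\|H\|\leq M$ and $H(n,m)=0$ for $|n-m|>\rho$.

\medskip

\noindent{\bf Approximate spin conservation:} {\it The operator $\Gamma=[H,S]$ satisfies $\|\Gamma\|\leq\eps$, where $0<\eps\leq\frac12$.}

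\medskip

With $A^\theta=e^{i\theta S}Ae^{-i\theta S}$ one has $\|H^\theta-H\|\leq|\theta|\eps$. Set
$$
H_0=\sum_l\pi_lH\pi_l=\int_{-\pi}^\pi\frac{d\theta}{2\pi}\,H^\theta,\qquad V=H-H_0 .
$$
Then $[H_0,S]=0$, $\Gamma=[V,S]$ and $\|V\|\leq2\eps$. Let $\Delta\subset[-M,M]$ be an open interval.

\medskip

\noindent{\bf Mobility gap hypothesis:} {\it For all Borel functions $f$ with $|f|\leq1$ that are constant on each of the two components of $\RM\setminus\Delta$,}
\begin{equation}
\label{eq-MG}
\EE\,\|f(H)(0,n)\|\leq K e^{-\gamma_0|n|}.
\end{equation}

This is an ergodic form of the localization condition in \cite{EGS}. Bounds of this type are supplied by the fractional moment method \cite{AG}. Some statements use a stronger assumption.

\medskip

\noindent{\bf Gap hypothesis:} {\it For all $\lambda\in[0,1]$, the spectrum of $H(\lambda)=H_0+\lambda V$ does not meet $\Delta$.}

\medskip

Any spectral gap of $H$, shortened by $2\eps$ at both ends, has this property. By the Combes-Thomas estimate, the Gap hypothesis implies \eqref{eq-MG} for every $H(\lambda)$.

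Fix a compact interval $\Delta_0$ and $d\in(0,1]$, put $\Delta_k=\Delta_0+[-kd,kd]$, and suppose $\Delta_3\subset\Delta$. The positive constants $C$ and $\gamma$ may change from line to line. They depend only on $L,\rho,M,K,\gamma_0$ and $d$.

\section{Spin Chern numbers}

Bounded covariant families form a von Neumann algebra with the finite trace $\Tt(A)=\EE\,\tr A(0,0)$. Its $L^p$-norms are denoted by $\|A\|_p$. The derivations $\nabla_jA=i[A,X_j]$ satisfy $\Tt(\nabla_jA)=0$, and $v_j=\nabla_jH$ is the velocity. For a covariant projection $Q$ with $\nabla_1Q,\nabla_2Q\in L^2$, the Chern number
$$
\Ch(Q)=-2\pi i\,\Tt\bigl(Q[\nabla_1Q,\nabla_2Q]\bigr)
$$
is an integer \cite{BES}. This normalization accounts for the factors $2\pi$ below.

Let $P_E=\chi(H\leq E)$, and let $P_{E,l}$ be the spectral projection of $P_ESP_E$, acting on the range of $P_E$, for the interval $[l-\frac12,l+\frac12)$. Spin Chern numbers are defined in each of the following situations.

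\begin{itemize}
\item[(S1)] For all $E\in\Delta$, the spectrum of $P_ESP_E$ on the range of $P_E$ has distance at least $1/K$ from $\ZM$. Then $\SCh_l(E)=\Ch(P_{E,l})$.
\item[(S2)] The operator $H_0$ also satisfies \eqref{eq-MG}. Then $\SCh_l(E)=\Ch(\pi_lP^0_E)$, where $P^0_E=\chi(H_0\leq E)$.
\item[(S3)] For all $E\in\Delta$ and all $l$, $\EE\|P_{E,l}(0,n)\|\leq Ke^{-\gamma_0|n|}$. Then $\SCh_l(E)=\Ch(P_{E,l})$.
\end{itemize}

Case (S1) is the spin gap condition of \cite{Pro}, for which the question in \cite{SB} is posed. Case (S2) assumes nothing about $P_ESP_E$. Case (S3) asks only for a mobility gap of $P_ESP_E$, as considered in \cite{SP}. In all cases we set
$$
\SCh(E)=\sum_l l\;\SCh_l(E).
$$
Under the Gap hypothesis we use (S2). Then $\SCh$ is constant on $\Delta$, and for small $\eps$ it agrees with (S1) by homotopy invariance \cite{Pro,SB}.

\section{Spin edge currents}
\label{sec-edge}

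Let $\Pi$ project onto the half-plane $n_2\geq0$, and let $\Pi_a$ project onto the strip $0\leq n_2<a$. For a finite range operator $A$, let $\wh A=\Pi A\Pi$, acting on the half-plane. The spin current and the trace per unit length are
$$
J=\tfrac12\{S,v_1\},\qquad \wh\Tt(A)=\sum_{n_2\geq0}\EE\,\tr A\bigl((0,n_2),(0,n_2)\bigr).
$$
Here $\wh\Tt$ is a normal trace on half-plane families that are covariant in the first direction, and $\wh\Tt(\Pi_a)<\infty$. Under the Gap hypothesis, the spin edge current of \cite{SB} is
\begin{equation}
\label{eq-jgap}
j(g)=\wh\Tt\bigl(g(\wh H)\wh J\,\bigr).
\end{equation}
It is finite for every bounded Borel function $g$ supported in $\Delta_0$, see \eqref{eq-edgedecay}.

In a mobility gap, $g(\wh H)$ also contains localized bulk states. Following \cite{EGS}, we use the cut-off $\Pi_a(t)=e^{it\wh H}\Pi_ae^{-it\wh H}$ and average over time, so that bound states are not cut in two. We also subtract the equilibrium spin current of the bulk, which need not vanish \cite{Ras}:
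\begin{equation}
\label{eq-jdef}
j(g)=\lim_{T\to\infty}\lim_{a\to\infty}\Bigl[\frac1T\int_0^T\!dt\;\wh\Tt\bigl(\tfrac12\{g(\wh H),\wh J\}\,\Pi_a(t)\bigr)-a\,\Tt\bigl(g(H)J\bigr)\Bigr].
\end{equation}
In a spectral gap this equals \eqref{eq-jgap}, because $g(H)=0$, $g(\wh H)$ is $\wh\Tt$-traceclass and $\Pi_a(t)\to1$ strongly. The deviation from quantization is
$$
\Ee(g)=2\pi\,j(g)-\int dE\;g(E)\,\SCh(E).
$$
We say that the {\it Wegner estimate} holds if $\EE\,\tr\,\chi_I(A)(n,n)\leq K|I|$ for $A=H$ and $A=\wh H$, all sites $n$ and all intervals $I\subset\Delta$.

\medskip

\noindent{\bf Theorem 1} {\it Assume Approximate spin conservation, and let $g$ be real and supported in $\Delta_0$.

{\rm (a)} Assume the Mobility gap hypothesis and either {\rm (S1)} or {\rm (S2)}. For smooth $g$ the limit \eqref{eq-jdef} exists, and
\begin{align}
|\Ee(g)|&\leq C\,\eps\,\|g''\|_{L^1},\label{eq-a1}\\
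|\Ee(g)|&\leq C\,\eps|\log\eps|\,\bigl(\|g'\|_{L^1}+\eps\|g''\|_{L^1}\bigr).\label{eq-a2}
\end{align}
If the Wegner estimate holds, the term $\eps\|g''\|_{L^1}$ in \eqref{eq-a2} can be omitted. Under {\rm (S3)} the same bounds hold with $C\eps|\log\eps|^2\|g\|_\infty$ added.

{\rm (b)} Assume the Gap hypothesis. For smooth $g$, respectively for $g$ of bounded variation,
\begin{align}
|\Ee(g)|&\leq C\,\eps^2\,\|g'''\|_{L^1},\label{eq-b1}\\
|\Ee(g)|&\leq C\,\eps|\log\eps|\;\Var(g).\label{eq-b2}
\end{align}
In particular, $\bigl|2\pi j(\chi_I)-|I|\,\SCh\bigr|\leq C\eps|\log\eps|$ for every interval $I\subset\Delta_0$.}

\medskip

\noindent{\bf Theorem 2} {\it There are fixed values of $L,\rho,M,K,\gamma_0,d$ and a constant $c>0$ with the following property. For each sufficiently small $\eps$, each of the following occurs for some time-reversal invariant model with $s=\frac12$, $\|[H,S]\|=\eps$ and $\SCh=1$ on $\Delta$.

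{\rm (i)} The Mobility gap hypothesis and {\rm (S2)} hold, and $|\Ee(g)|\geq c\,\eps$ for a fixed smooth $g$.

{\rm (ii)} The Gap hypothesis holds, and $|\Ee(g)|\geq c\,\eps^2$ for a fixed smooth $g$.

{\rm (iii)} The Gap hypothesis holds, and $j(\chi_I)<0$ for an interval $I\subset\Delta_0$ of length $c\,\eps|\log\eps|$.}

\section{Proof}

This section proves Theorem 1. Until Section~\ref{sec-gap}, $g$ is smooth and only the Mobility gap hypothesis is assumed. We put $G(E)=\int_{-\infty}^Eg$.

\subsection{Resolvents and functional calculus}

Write $R=(z-H)^{-1}$, $\wh R=(z-\wh H)^{-1}$ and $\eta={\rm dist}(z,[-M,M])$. In Sections 5.1 to 5.4 we only consider $z$ with $0<\eta\leq d$ for which $\Re z\in\Delta_1$ or $\eta\geq d/2$.

A {\it word} $W$ is a product of at most seven factors, each equal to $R$ or to a covariant operator of range at most $\rho$. Let $|W|$ be the product of the norms of the finite range factors. Let $\wh W$ be obtained by putting a hat on every factor.

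\medskip

\noindent{\bf Lemma 1} {\it There is a fixed integer $k$ such that for all words
\begin{align}
\EE\|W(n,m)\|+\EE\|\wh W(n,m)\|&\leq C|W|\,\eta^{-k}e^{-\gamma\eta|n_1-m_1|-\gamma|n_2-m_2|},\label{eq-L1}\\
\EE\|(\wh W-W)(n,n)\|&\leq C|W|\,\eta^{-k}e^{-\gamma n_2}\qquad(n_2\geq0).\label{eq-L2}
\end{align}}

\noindent{\bf Proof.} We first show that
\begin{equation}
\label{eq-Rdecay}
\EE\|R(n,m)\|\leq C\eta^{-1}e^{-\gamma|n-m|}.
\end{equation}
For $\eta\geq d/2$ this is the Combes-Thomas estimate. For $\Re z\in\Delta_1$, the part $\chi_\Delta(H)R$ is covered by \eqref{eq-MG}. On $[-M,M]\setminus\Delta$ expand
$$
\frac1{z-E}=\sum_{j\geq0}p_j(E),\qquad p_j(E)=\frac{\bar z-E}{b}\Bigl(1-\frac{|z-E|^2}{b}\Bigr)^j,\qquad b=(2M+2)^2 .
$$
Then $\|\chi_{\Delta^c}(H)p_j(H)\|\leq Ce^{-\gamma j}$. Moreover $p_j(H)$ is uniformly bounded and has range $(2j+1)\rho$, and $\chi_{\Delta^c}(H)$ obeys \eqref{eq-MG}. Use the first fact for $j\geq|n-m|/(4\rho)$ and the others for the remaining $j$. This gives \eqref{eq-Rdecay}. Since $\|R\|\leq\eta^{-1}$, every fixed moment of $\|R(n,m)\|$ also decays exponentially.

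Let $H^D=\Pi H\Pi+\Pi^\perp H\Pi^\perp$, $B=H-H^D$ and $R^D=(z-H^D)^{-1}$. Then $B$ is supported in $|n_2|\leq\rho$, and
$$
\wh R=\Pi\bigl(R-RBR+RBR^DBR\bigr)\Pi .
$$
By Combes-Thomas, $\|R^D(n,m)\|\leq C\eta^{-1}e^{-\gamma\eta|n-m|}$. Here $R^D$ only connects points near the boundary, so $BR^DB$ obeys a deterministic bound of the form \eqref{eq-L1}. Insert this formula and $\Pi=1-\Pi^\perp$ into $\wh W$, and apply H\"older's inequality. After halving $\gamma$, each sum over an intermediate site costs at most $C/\eta$. This yields \eqref{eq-L1}. Every term of $(\wh W-W)(n,n)$ contains $B$ or $\Pi^\perp$, hence an intermediate site with second coordinate at most $\rho$. This yields \eqref{eq-L2}. \qed

We use the Helffer-Sj\"ostrand formula with an averaged extension of Dyn'kin type. Choose $\psi\in C_c^\infty(-1,1)$ with $\int u^p\psi(u)du=i^p$ for $0\leq p\leq k+3$. Choose a smooth function $\zeta$ on $\CM$ that equals $1$ for $\eta\leq d/2$ and $0$ for $\eta\geq d$. For $z=E+iy$ set
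$$
\widetilde G(z)=\zeta(z)\int du\,G(E+yu)\psi(u),\qquad d\nu=-\frac1\pi\,\partial_{\bar z}\widetilde G\;dE\,dy .
$$
Then $G(H)=\int d\nu\,R$ and $g(H)=\int d\nu\,R^2$, and likewise for $\wh H$.

The $\bar z$-derivative of the $u$-integral is $\frac12\int du\,g(E+yu)(1+iu)\psi(u)$. The moments of $(1+iu)\psi$ vanish up to order $k+2$, so one may integrate by parts up to $k+3$ times. Hence $\nu$ is carried by the admitted values of $z$, and for every positive decreasing $\Phi$,
\begin{equation}
\label{eq-HS}
\int d|\nu|\,\Phi(\eta)\leq C\,\Phi(\tfrac d2)\|g\|_{L^1}+C\int_0^d\!dy\;\Phi(y)\min_{0\leq p\leq k+3}y^p\|g^{(p)}\|_{L^1}.
\end{equation}

\subsection{The oscillating part of the position}

Left and right multiplication by $H$ are commuting self-adjoint operators $\mu,\mu'$ on $L^2(\Tt)$. A bounded Borel function of $(\mu,\mu')$ thus acts on $L^2(\Tt)$ with norm at most its supremum. If it is symmetric, it can be moved from $A$ to $B$ in $\Tt(AB)$. For smooth $f$ with divided difference $f^{[1]}=(f(\mu)-f(\mu'))/(\mu-\mu')$,
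$$
[f(H),A]=f^{[1]}[H,A],\qquad\nabla_jf(H)=f^{[1]}v_j .
$$
For $r=0,2$, let $\chi_r$ be the indicator that the closed interval between $\mu$ and $\mu'$ meets $\Delta_r$. Then $(1-\chi_r)A=Q_-AQ_-+Q_+AQ_+$, where $Q_\mp$ are the spectral projections below and above $\Delta_r$. Also $G^{[1]}=\chi_0G^{[1]}$ and $|G^{[1]}|\leq\|g\|_\infty$.

\medskip

\noindent{\bf Lemma 2} {\it There are self-adjoint $Y^H_1,Y^H_2$ with $\|Y^H_j\|_4+\|\nabla_iY^H_j\|_2\leq C$ and
$$
\chi_{\{\mu=\mu'\}}Y^H_j=0,\qquad\chi_2\bigl(v_j-i[H,Y^H_j]\bigr)=0,\qquad\nabla_jP_E=i[P_E,Y^H_j]\quad(E\in\Delta_0).
$$}

\noindent{\bf Proof.} Let $f$ be smooth and non-decreasing, with $f(E)=E$ on $\Delta_2$ and $f'=0$ outside $\Delta_3$. Put $U_t=e^{itf(H)}$ and
$$
Y_{j,t}=X_j-U_tX_jU_t^*=i(\nabla_jU_t)U_t^*=-\int_0^tdu\;U_u\nabla_jf(H)U_u^* .
$$
We have $\|A\|_4\leq C\sum_n(\EE\|A(0,n)\|^4)^{1/4}$. So \eqref{eq-MG} bounds the first and second derivatives of $U_t$ in $L^4$, uniformly in $t$. Thus $\|Y_{j,t}\|_4+\|\nabla_iY_{j,t}\|_2\leq C$. Let $Y^H_j$ be a weak limit point of $\frac1T\int_0^TY_{j,t}\,dt$ as $T\to\infty$. It satisfies the same bounds.

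Let $\chi_f$ be the indicator of $f(\mu)=f(\mu')$. Then $\chi_fY_{j,t}=-t\chi_ff^{[1]}v_j$ is bounded in $t$, hence zero. Therefore $\chi_fY^H_j=0$. Also $\chi_f\chi_2v_j=0$, since $f^{[1]}>0$ where $\chi_2=1$.

For $A=H$ or $A=P_E$ one has $i[A,Y_{j,t}]=\nabla_jA-U_t(\nabla_jA)U_t^*$. The mean ergodic theorem gives $i[A,Y^H_j]=(1-\chi_f)\nabla_jA$. This proves the second identity. For the third, note that $\nabla_jP_E$ is off-diagonal with respect to $P_E$ and that $f$ is strictly increasing near $E$. Hence $\chi_f\nabla_jP_E=0$. \qed

\subsection{Splitting of the current}

Define $J_g=\int d\nu\,RJR=G^{[1]}J$, and, with $n=(0,n_2)$,
$$
e(z)=\sum_{n_2\geq0}\EE\,\tr\bigl(\wh R\wh J\wh R-RJR\bigr)(n,n).
$$
This sum and its $\nu$-integral converge absolutely by \eqref{eq-L2} and \eqref{eq-HS}.

\medskip

\noindent{\bf Lemma 3} {\it The limit \eqref{eq-jdef} exists and $j(g)=\tau(g)+\beta(g)$, where
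$$
\tau(g)=\int d\nu\,e(z),\qquad\beta(g)=\Tt\bigl(J_gY^H_2\bigr).
$$}

\noindent{\bf Proof.} From $R^2J+JR^2-2RJR=[R,[R,J]]=[H,R[R,J]R]$ we get
$$
\tfrac12\{g(H),J\}=J_g+[H,Z],\qquad Z=\tfrac12\int d\nu\,R[R,J]R .
$$
The same holds on the half-plane, with $\wh J_g$ and $\wh Z$ built from $\wh R$ and $\wh J$. Note that $\Tt(J_g)=\Tt(g(H)J)$ and $\chi_{\{\mu=\mu'\}}Z=0$.

Let $A$ be a polynomial in $H$ and $J$, and let $\wh A$ be the same polynomial in $\wh H$ and $\wh J$. For large $a$, covariance gives
\begin{equation}
\label{eq-cut}
\wh\Tt\bigl(\wh A\;i[\wh H,\Pi_a]\bigr)=-\Tt(Av_2),
\end{equation}
because $\sum_{q\in\ZM}(\chi(q<a)-\chi(q+w<a))=w$. The left side is at most $C\|\wh A\|$, uniformly in $a$. By polynomial approximation, \eqref{eq-cut} therefore holds in the limit $a\to\infty$ for $A=Z(t)$ and $A=J_g(t)$, where $A(t)=e^{itH}Ae^{-itH}$. Using cyclicity and $\partial_t\Pi_a(t)=i[\wh H,\Pi_a(t)]$, we obtain
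\begin{align*}
\lim_{a\to\infty}\wh\Tt\bigl([\wh H,\wh Z]\,\Pi_a(t)\bigr)&=-i\,\Tt\bigl(Z(-t)v_2\bigr),\\
\lim_{a\to\infty}\Bigl[\wh\Tt\bigl(\wh J_g\Pi_a(t)\bigr)-a\Tt(J_g)\Bigr]&=\tau(g)-\int_0^tdu\;\Tt\bigl(J_gv_2(u)\bigr).
\end{align*}
Both expressions are bounded uniformly in $a$ for $t\leq T$. The time average of the first limit tends to $0$ by the mean ergodic theorem. Since $J_g=\chi_0J_g$, Lemma 2 shows that the last integral equals $\Tt(J_g(Y^H_2(t)-Y^H_2))$. Its time average tends to $-\beta(g)$. \qed

\subsection{The boundary term}

We need two elementary facts. First, if $A'$ has rank at most $r$, then the singular values satisfy $s_{r+j}(A)\leq s_j(A-A')$. Hence the trace norm obeys
\begin{equation}
\label{eq-rank}
\|A\|_{\tr}\leq r\|A\|+\|A-A'\|_{\tr}.
\end{equation}
Second, let $\Lambda=\chi(X_1\geq0)$. If $A,B$ are covariant in the first direction and the sums converge absolutely, then the summation identity used for \eqref{eq-cut} gives
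\begin{equation}
\label{eq-switch}
\sum_{0\leq n_2<N}\EE\,\tr(A\nabla_1B)\bigl((0,n_2),(0,n_2)\bigr)=\EE\,\Tr\bigl(A\;i[B,\Lambda]\,\Pi_N\bigr).
\end{equation}
Let $\Xi$ and $\Xi'$ project onto the sites with $|n_1|\leq\rho$ and $|n_2|<2N$, respectively $|n_1|\leq\rho$ and $|n_2|\geq2N$. The rank of $\Xi$ is at most $CN$.

\medskip

\noindent{\bf Lemma 4} {\it One has $|e(z)|\leq C\log(2/\eta)\min\{\eps\eta^{-2},\eps^2\eta^{-3}\}$. Under the Wegner estimate, also $|e(z)|\leq C\log(2/\eta)\,\eta^{-1}$.}

\medskip

\noindent{\bf Proof.} Each identity below also holds with hats. We have $[R,S]=R\Gamma R$ and $Rv_1R=\nabla_1R$, and the diagonal of $\nabla_1R$ vanishes. Moving $S$ to the outside in $RJR$ thus gives
\begin{equation}
\label{eq-first}
2\,\tr(RJR)(n,n)=\tr\bigl(R\Gamma\,\nabla_1R-\nabla_1R\;\Gamma R\bigr)(n,n).
\end{equation}
Moreover $\tr[RV\nabla_1R,S](n,n)=0$ and $[V,S]=\Gamma$, so that
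\begin{equation}
\label{eq-second}
\tr(R\Gamma\,\nabla_1R)(n,n)=-\tr\bigl([R,S]V\,\nabla_1R+RV\,\nabla_1[R,S]\bigr)(n,n).
\end{equation}
The second term of \eqref{eq-first} has the same expansion with the factors in reverse order. After expanding the derivatives and commutators, \eqref{eq-first} is a sum of words with $|W|\leq C\eps$, and \eqref{eq-second} is a sum of words with $|W|\leq C\eps^2$.

Choose $N=\lceil C_1\log(2/\eta)\rceil$ with $C_1$ so large that $e^{-\gamma N}\leq\eta^{k+3}$. By \eqref{eq-L2}, the rows $n_2\geq N$ contribute at most $C\eps^2$ to $e(z)$. For the rows $n_2<N$ we estimate the bulk and the half-plane separately, by the same argument. We claim that
\begin{equation}
\label{eq-channels}
\EE\,\bigl\|[R,\Lambda]\Pi_N\bigr\|_{\tr}\leq CN\eta^{-1},\qquad
\EE\,\bigl\|[[R,S],\Lambda]\Pi_N\bigr\|_{\tr}\leq CN\eps\,\eta^{-2}.
\end{equation}
Indeed,
$$
[R,\Lambda]\Pi_N=A_1+A_2,\qquad A_1=R[H,\Lambda]\,\Xi R\,\Pi_N,\qquad A_2=R[H,\Lambda]\,\Xi'R\,\Pi_N .
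$$
The ranks of $A_1$ and $[A_1,S]$ are at most $CN$. Summing matrix elements in \eqref{eq-L1} gives
$$
\EE\|\Xi'R\,\Pi_N\|_{\tr}\leq C\eta^{-k-1}e^{-\gamma N},\qquad\EE\|\Xi'R\Gamma R\,\Pi_N\|_{\tr}\leq C\eps\,\eta^{-k-1}e^{-\gamma N}.
$$
Hence $\EE\|A_2\|_{\tr}\leq C$ and, by the Leibniz rule, $\EE\|[A_2,S]\|_{\tr}\leq C\eps$. The operator norms of the two operators in \eqref{eq-channels} are at most $2\eta^{-1}$ and $2\eps\eta^{-2}$. So \eqref{eq-rank} proves the claim.

Now apply \eqref{eq-switch} and \eqref{eq-channels} to each term. For the reversed terms, take adjoints and replace $z$ by $\bar z$. The rows $n_2<N$ then contribute at most $CN\eps\eta^{-2}$ by \eqref{eq-first}, and at most $CN\eps^2\eta^{-3}$ by \eqref{eq-second}. Under the Wegner estimate, each row also contributes at most $\|J\|\,\EE\,\tr(R^*R)(n,n)\leq C\eta^{-1}$. \qed

Insert Lemma 4 into \eqref{eq-HS}. The choices $p=2$ and $p=3$ give
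\begin{equation}
\label{eq-tau1}
|\tau(g)|\leq C\eps\|g''\|_{L^1},\qquad|\tau(g)|\leq C\eps^2\|g'''\|_{L^1}.
\end{equation}
Alternatively, use $p=1$ and the bound $\eps^2y^{-3}$ for $y\geq\eps$, and $p=2$ and the bound $\eps y^{-2}$ for $y<\eps$. This gives
\begin{equation}
\label{eq-tau2}
|\tau(g)|\leq C\eps|\log\eps|\bigl(\|g'\|_{L^1}+\eps\|g''\|_{L^1}\bigr).
\end{equation}
Under the Wegner estimate, use $p=1$ and the bound $y^{-1}$ for $y<\eps$. Then the second derivative does not appear.

\subsection{The bulk term}

Part (a) of Theorem 1 follows from Lemma 3, \eqref{eq-tau1}, \eqref{eq-tau2} and the next lemma.

\medskip

\noindent{\bf Lemma 5} {\it Under {\rm (S1)} or {\rm (S2)}, $|2\pi\beta(g)-\int g\,\SCh|\leq C\eps\|g\|_\infty$. Under {\rm (S3)} this holds with an extra factor $|\log\eps|^2$.}

\medskip

\noindent{\bf Proof.} Define
$$
Y_j=\int_{-\pi}^\pi\frac{d\theta}{2\pi}\,(Y^H_j)^\theta,\qquad D_jA=\nabla_jA-i[A,Y_j],\qquad F=\nabla_1Y_2-\nabla_2Y_1+i[Y_1,Y_2].
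$$
The operators $Y_j$ and $F$ commute with $S$. Moreover $D_jS=0$, $\Tt(SF)=0$ and $\|F\|_2\leq C$.

\smallskip

{\it Step 1: the position $X_j-Y_j$ is almost conserved.} Let $H'$ be $H$ or $H_0$, let $B$ be $1$ or $S$, and form $\chi_0$ with respect to $H'$. We claim that
\begin{equation}
\label{eq-DH}
\|\chi_0(B\,D_jH')\|_2\leq C\eps .
\end{equation}
Put $N_j=v_j-i[H,Y^H_j]$. Since $\|H'-H^\theta\|\leq C\eps$, the operator $D_jH'$ is the $\theta$-average of $N_j^\theta$, up to $\Oo(\eps)$ in $L^2$. By Lemma 2, $N_j^\theta=\sum_\pm Q_\pm N_j^\theta Q_\pm$, where $Q_\pm$ are the spectral projections of $H^\theta$ above and below $\Delta_2$.

Let $P_\pm$ be the spectral projections of $H'$ above and below $\Delta_0$. The standard bound for Sylvester's equation with spectra in half-lines at distance $2d$ gives
$$
\|(1-P_\pm)BQ_\pm\|\leq\frac{\|H'B-BH^\theta\|}{2d}\leq C\eps .
$$
So $BN_j^\theta$ is within $\Oo(\eps)$ in $L^2$ of an operator of the form $\sum_\pm P_\pm A_\pm P_\pm$. Such an operator is annihilated by $\chi_0$, and \eqref{eq-DH} follows.

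Suppose in addition that $H'$ satisfies \eqref{eq-MG}. Let $P'_E$ be its Fermi projections and put $W=Y_j^{H'}-Y_j$. Lemma 2 gives $D_jP'_E=i[P'_E,W]$ and $\chi_0\,i[H',W]=\chi_0D_jH'$. Also
$$
\int_{\Delta_0}dE\,|\chi(\mu\leq E)-\chi(\mu'\leq E)|^2\leq\chi_0|\mu-\mu'| .
$$
Therefore the Cauchy-Schwarz inequality yields
\begin{equation}
\label{eq-DP}
\int_{\Delta_0}dE\,\|D_jP'_E\|_2^2\leq\|W\|_2\,\|\chi_0D_jH'\|_2\leq C\eps .
\end{equation}

{\it Step 2: $\beta$ in terms of $F$.} In $L^2$ we have $J=i[H,SY_1]+SD_1H+\Oo(\eps)$. By \eqref{eq-DH}, it follows that $J_g=i[G(H),SY_1]+\Oo(\eps\|g\|_\infty)$. Lemma 2 gives $i[G(H),Y^H_2]=\nabla_2G(H)$. Hence
$$
\beta(g)=-\Tt\bigl(SY_1\nabla_2G(H)\bigr)+\Oo(\eps\|g\|_\infty).
$$
Integration by parts shows that
$$
\Tt\bigl(SG(H)F\bigr)=\Tt\bigl(SY_1\nabla_2G(H)\bigr)-\Tt\bigl(SY_2D_1G(H)\bigr).
$$
Here $D_1G(H)=G^{[1]}D_1H$ is $\Oo(\eps\|g\|_\infty)$ in $L^2$, again by \eqref{eq-DH}. Since $G(H)=\int dE\,g(E)(1-P_E)$ and $\Tt(SF)=0$, we conclude that
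\begin{equation}
\label{eq-betaF}
\beta(g)+\Oo(\eps\|g\|_\infty)=-\Tt\bigl(SG(H)F\bigr)=\int dE\,g(E)\,\Tt(SP_EF).
\end{equation}

{\it Step 3: Chern numbers in terms of $F$.} Let $Q$ be a projection with $\nabla_jQ\in L^2$, and put $\langle A,B\rangle=-i\Tt(Q[A,B])$. If $A$ is off-diagonal with respect to $Q$, then $\langle A,i[Q,Y]\rangle=-\Tt(AY)$. Expanding the antisymmetric form gives
\begin{align*}
\langle D_1Q,D_2Q\rangle&=\langle\nabla_1Q,\nabla_2Q\rangle+\Tt(\nabla_1Q\,Y_2)-\Tt(\nabla_2Q\,Y_1)-\Tt(i[Q,Y_1]Y_2)\\
&=\tfrac1{2\pi}\Ch(Q)-\Tt(QF).
\end{align*}
Thus
\begin{equation}
\label{eq-ChF}
\bigl|\tfrac1{2\pi}\Ch(Q)-\Tt(QF)\bigr|\leq\|D_1Q\|_2^2+\|D_2Q\|_2^2 .
\end{equation}

{\it Step 4: case {\rm (S2)}.} Apply \eqref{eq-ChF} to $Q=\pi_lP^0_E$, and \eqref{eq-DP} to $H_0$. This gives
$$
\frac1{2\pi}\int g\,\SCh=-\Tt\bigl(SG(H_0)F\bigr)+\Oo(\eps\|g\|_\infty).
$$
Left multiplication by $H$ commutes with right multiplication by $H_0$. Hence $\|G(H)-G(H_0)\|_2\leq\|g\|_\infty\|V\|_2$. Comparison with \eqref{eq-betaF} finishes this case.

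\smallskip

{\it Step 5: cases {\rm (S1)} and {\rm (S3)}.} The Fourier transform of $E\mapsto[P_E,S]$ is $it^{-1}[e^{itH},S]$. Its norm is at most $\min\{\eps,2s/|t|\}$. So Plancherel's theorem gives, for every vector $\phi$,
\begin{equation}
\label{eq-Planch}
\int dE\,\|[S,P_E]\phi\|^2\leq C\eps\|\phi\|^2 .
\end{equation}
Furthermore $P_E(S-l)P_E\pi_l=P_E[S,P_E]\pi_l$, and $|P_ESP_E-l|\geq\frac12$ on the range of $P_E-P_{E,l}$. Hence
\begin{equation}
\label{eq-leak}
\|(P_E-P_{E,l})\pi_l\phi\|\leq2\,\|[S,P_E]\pi_l\phi\| .
\end{equation}
Put $S_E=\sum_llP_{E,l}$. Then $\pm(S_E-lP_E)\leq2s(P_E-P_{E,l})$. By \eqref{eq-Planch} and \eqref{eq-leak}, the operator $\int dE\,g(E)\,\pi_l(S_E-lP_E)\pi_l$ has norm at most $C\eps\|g\|_\infty$. Since $F$ commutes with each $\pi_l$, we may replace $SP_E$ by $S_E$ in \eqref{eq-betaF}. By \eqref{eq-ChF}, it remains to bound $\int_{\Delta_0}dE\,\|D_jP_{E,l}\|_2^2$.

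Under (S1), $P_{E,l}$ is the Riesz projection of $P_ESP_E+(s+1)(1-P_E)$ for the circle of radius $\frac12$ around $l$. As $D_j$ is a derivation with $D_jS=0$, this gives $\|D_jP_{E,l}\|_2\leq C\|D_jP_E\|_2$. Now use \eqref{eq-DP}.

Under (S3), put $Z_E=P_{E,l}-\pi_lP_E\pi_l$, so that
$$
D_jP_{E,l}=\pi_l(D_jP_E)\pi_l+\nabla_jZ_E-i[Z_E,Y_j].
$$
From \eqref{eq-leak} and $\|(1-\pi_l)P_E\pi_l\phi\|\leq\|[S,P_E]\pi_l\phi\|$ we get $\|Z_E\phi\|\leq3\sum_{l'}\|[S,P_E]\pi_{l'}\phi\|$. Thus $\int dE\,Z_E^2\leq C\eps$ as an operator, and $\int dE\,\|[Z_E,Y_j]\|_2^2\leq C\eps$. Finally, exponential decay of the matrix elements gives $\|\nabla_jZ_E\|_2^2\leq N^2\|Z_E\|_2^2+Ce^{-\gamma N}$ for all $N$. Take $N=C|\log\eps|$. \qed

\subsection{The case of a spectral gap}
\label{sec-gap}

Assume now the Gap hypothesis. The results above apply to any compact subinterval of $\Delta$, with constants depending on its distance to the endpoints.

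\medskip

\noindent{\bf Proof of \eqref{eq-b1}.} By \eqref{eq-tau1}, only $\beta$ has to be considered. Take a positively oriented contour around the spectrum below $\Delta$. For $\mu\neq\mu'$ outside $\Delta$, the residue theorem gives
$$
\frac{G^{[1]}}{\mu-\mu'}=\Bigl(\int g\Bigr)\oint\frac{dz}{2\pi i}\,\frac1{(z-\mu)^2(z-\mu')},
$$
and the right side vanishes for $\mu=\mu'$. With Lemma 2 this yields
$$
\beta(g)=\Tt\bigl(J\,G^{[1]}Y^H_2\bigr)=-\frac1{2\pi}\Bigl(\int g\Bigr)\oint dz\;\Tt\bigl(JR^2v_2R\bigr).
$$
Let $\beta_\lambda$ be this expression for $H(\lambda)$. Then $|\partial_\lambda^2\beta_\lambda|\leq C\eps^2\|g\|_{L^1}$. At $\lambda=0$, each term of $\partial_\lambda\beta_\lambda$ contains exactly one factor $V$ or $\nabla_jV$, and all other factors commute with $S$. These terms vanish because $\pi_lV\pi_l=0$. Lemma 5, applied to $H_0$ with arbitrarily small $\eps$, gives $2\pi\beta_0=\SCh\int g$. Taylor's formula completes the proof. \qed

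\noindent{\bf Proof of \eqref{eq-b2}.} Choose $g_1\in C_c^\infty(\Delta_2)$ with $g_1\geq\chi_{\Delta_1}$. Since $g_1(H)=0$, the bounds \eqref{eq-L2} for $W=R^2$ and \eqref{eq-HS} give
\begin{equation}
\label{eq-edgedecay}
\EE\,\tr\,\chi_{\Delta_1}(\wh H)(n,n)\leq Ce^{-\gamma n_2}.
\end{equation}
In particular $|j(g)|\leq C\|g\|_\infty$. Also $|\SCh|\leq C$, so we may assume $\eps\leq d/2$.

Let $I\subset\Delta_1$ be an interval of length $\eps$, let $Q=\chi_I(\wh H)$, and let $f$ be bounded and supported in $I$. As in \eqref{eq-switch}, $j(f)=\EE\,\Tr(f(\wh H)\,QJ^\Lambda Q)$, where
$$
J^\Lambda=\tfrac12\{S,i[\wh H,\Lambda]\}=i[\wh H,S\Lambda]-\tfrac i2\{\Lambda,\wh\Gamma\}.
$$
Subtracting the midpoint of $I$ from $\wh H$ in the last expression shows that $\|QJ^\Lambda Q\|\leq(s+1)\eps$. Moreover $J^\Lambda=J^\Lambda(\Xi+\Xi')$, and $\EE\|\Xi'Q\|_{\tr}\leq Ce^{-\gamma N}$ by \eqref{eq-edgedecay}. Taking $N=\lceil C|\log\eps|\rceil$ in \eqref{eq-rank} gives
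\begin{equation}
\label{eq-window}
|j(f)|\leq C\eps|\log\eps|\,\|f\|_\infty .
\end{equation}

Let $g_\eps$ be the convolution of $g$ with a standard mollifier supported in $[-\eps,\eps]$. Then $\int g_\eps=\int g$ and $\|g_\eps'\|_{L^1}+\eps\|g_\eps''\|_{L^1}\leq C\,\Var(g)$. So \eqref{eq-a2} bounds $\Ee(g_\eps)$ as required. Partition $\RM$ into intervals $I_m$ of length $\eps$. Then $\sum_m\sup_{I_m}|g-g_\eps|\leq3\Var(g)$, and \eqref{eq-window} bounds $j(g-g_\eps)$ as required. \qed

\section{Proof of optimality}

This section proves Theorem 2. Let $S=\frac12\sigma_3$, $\Delta=(-\frac12,\frac12)$ and $\Delta_0=[-\frac14,\frac14]$. The examples are direct sums of translates of a finite {\it molecule}, with real spin-independent hopping and on-site Zeeman terms in the $\sigma_1,\sigma_2$-plane. Then $H_0$ is spin-independent, so $\SCh=0$.

Two additions give the properties stated in the theorem. First, add a second copy with reversed Zeeman terms. It is conjugate to the first by $e^{i\pi S}$, so it carries the same current. The sum is invariant under the odd time reversal that also exchanges the copies. Second, add a fixed spin-conserving Kane-Mele model with gap containing $\Delta$ and $\SCh=1$. For that summand $\Ee=0$ by Theorem 1. It therefore suffices to compute $j$ for the molecules.

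Since $\Gamma$ is on-site, $J=i[H,SX_1]-iX_1\Gamma$. In an eigenstate of a molecule we thus have
\begin{equation}
\label{eq-dipole}
\langle J\rangle=-\langle X_1\,i\Gamma\rangle,\qquad\langle i\Gamma\rangle=0 .
\end{equation}
The building block is the two-site matrix
$$
h=\begin{pmatrix}\eps\sigma_1-u&t\\t&\eps(\cos\theta\,\sigma_1+\sin\theta\,\sigma_2)+u\end{pmatrix},
$$
whose four eigenvalues $e_i$ are given by
\begin{equation}
\label{eq-eig}
e^2=u^2+\eps^2+t^2\pm\eps\sqrt{4u^2+2t^2(1+\cos\theta)} .
\end{equation}
It is always evaluated at $\theta=\frac\pi2$. The part of $i[h,S]$ on the second site is $\partial_\theta h$. If this site lies $\ell$ columns to the right of the first, \eqref{eq-dipole} gives $\langle J\rangle_i=-\ell\,\partial_\theta e_i$.

\medskip

\noindent{\bf Example for (i).} Place $h$, with $t=\eps$ and $u=2\eps$, on each pair of sites $n$ and $n+(1,1)$. Bounded functions of $H$ and $H_0$ have uniformly finite range, so both satisfy \eqref{eq-MG}. Let $g=1$ near $0$. For small $\eps$ we have $J_g=J$ and $\wh J_g=\wh J$, so $\tau(g)=0$.

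On each molecule, $Y^H_2$ is $X_2$ minus its diagonal part in the eigenbasis. Also $X_2=\frac12\partial_uh$ up to a constant, and $J$ has no on-site entries. Lemma 3 and \eqref{eq-eig} give
$$
j(g)=-\sum_i\langle J\rangle_i\langle X_2\rangle_i=\frac12\sum_i\partial_\theta e_i\;\partial_ue_i=\frac\eps{27}.
$$

\noindent{\bf Example for (ii).} Place $h$, with $t=\frac18$ and $u=0$, on each pair of sites $n$ and $n+(1,0)$. Join each of its two orbitals by hopping $1$ to a partner orbital one row below. For small $\eps$ the Gap hypothesis holds. Only the molecules in the row $n_2=0$ lose their partners, and they reduce to $h$. Take $g$ supported in $(0,\frac14)$ with $g(E)=4E^3$ near $\frac18$. Summing over the two positive eigenvalues $e_\pm$ gives
$$
j(g)=-\partial_\theta\bigl(e_+^4+e_-^4\bigr)=4t^2\eps^2=\frac{\eps^2}{16}.
$$

\noindent{\bf Example for (iii).} Let $\kappa=\frac18$ and let $\delta_0$ be a small absolute constant. Every small $\eps$ can be written as $\eps=\delta^2\kappa^{2N-1}$ with $\delta\in[\kappa\delta_0,\delta_0]$ and an integer $N\geq c|\log\eps|$.

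For $m=1,\ldots,N$, the molecule has orbitals $p_m^\pm,q_m^\pm,a_m^\pm$ at the site $(\pm m,-m)$, and an orbital $b_m^\pm$ at $(\pm m,-m-1)$. The bonds and their amplitudes are
$$
p_m^\pm q_m^\pm:\;1,\qquad a_m^\pm b_m^\pm:\;1,\qquad p_m^\pm q_{m+1}^\pm:\;\kappa,\qquad q_1^-q_1^+:\;\kappa,\qquad a_m^\pm p_m^\pm:\;t_m=\delta\kappa^{N-m}.
$$
The Zeeman term is $\eps\sigma_1$ on every $a_m^-$ and $\eps\sigma_2$ on every $a_m^+$. Repeat the molecule with period lattice $\ZM\times(N+1)\ZM$, and apply a uniformly distributed vertical shift. Each site carries at most one orbital of each of the eight types. Missing ones are added as isolated orbitals of energy $1$.

The model is ergodic, and its range, norm and number of orbitals are bounded independently of $N$. The bonds of amplitude $1$ form a perfect matching of the molecule, and the rest has norm at most $\kappa+\delta+\eps\leq\frac12$. So the Gap hypothesis holds.

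For each $m=1,\ldots,N$, with probability $1/(N+1)$ the boundary cuts one molecule per unit length just below its row $-m$. Then $a_m^\pm$ lose their partners. Let $H_m$ be the Hamiltonian on the other remaining orbitals. They are still perfectly matched, so $\|H_m^{-1}\|\leq2$. The equation $H_m\phi=|p_m^-\rangle$ is solved, for either spin, by
$$
\phi(q_r^-)=(-\kappa)^{m-r},\quad\phi(p_r^+)=(-\kappa)^{m+r-1}\quad(r\leq m),\qquad\phi(b_r^+)=-t_r\phi(p_r^+)\quad(r<m),
$$
with all other components zero. The mirror image solves it for $p_m^+$. So the block of $H_m^{-1}$ on $p_m^\pm$ has diagonal entries $0$ and off-diagonal entries $-\kappa^{2m-1}$. Since $t_m^2\kappa^{2m-1}=\eps$, the zero-energy Schur complement on $a_m^\pm$ is exactly $h$ with $t=\eps$ and $u=0$, for every $m$. The eigenvalues of this $h$ are $\pm\eps\sqrt{2\pm\sqrt2}$. The lowest has $\partial_\theta e=c_0\eps$ with an absolute constant $c_0>0$.

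The cut molecule is a perturbation of $0\oplus H_m$ of norm at most $\delta+\eps$. Hence it has exactly four eigenvalues $E$ in $\Delta_0$. Let $(\phi,\phi')$ be a normalized eigenvector, with $\phi$ its component on $a_m^\pm$. The Schur complement formula gives
$$
\|\phi'\|\leq4\delta,\qquad\|(h-E)\phi\|\leq C\delta^2|E| .
$$
Thus $|E|\leq2\eps$. The four vectors $\phi$ are orthonormal up to $\Oo(\delta^2)$, and $h/\eps$ is a fixed matrix with simple spectrum. So these vectors are $\Oo(\delta)$-close to the four eigenvectors of $h$, and the eigenvalues agree up to $\Oo(\delta^2\eps)$.

The eigenvalue equations at the orbitals $b_r^\pm$ show that the total weight on all $a_r^\pm$ with $r<m$ is at most $E^2$. By \eqref{eq-dipole}, the lowest of the four states therefore has
$$
\langle J\rangle=-2m\eps\bigl(c_0+\Oo(\delta)\bigr)\leq-c_0\,m\,\eps .
$$
It is the only one in $I=[-w,-\frac32\eps]$, for any $w\in[2\eps,\frac14]$. Averaging over $m$ gives
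$$
j(\chi_I)\leq-\frac{c_0\,\eps}{N+1}\sum_{m=1}^Nm=-\frac{c_0}2\,N\eps .
$$
The Kane-Mele summand adds $|I|/2\pi$. So the total current is negative for $|I|=c\,\eps|\log\eps|$ with $c$ small. \qed

Two finer points remain open. We do not know whether the factor $|\log\eps|^2$ is needed under (S3). Nor do we know whether the term $\eps\|g''\|_{L^1}$ in \eqref{eq-a2} can be dropped in a mobility gap without a Wegner estimate.

\end{document}
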